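\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,proof}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\msc}[1]{\mbox{\textsc{#1}}}
\newcommand{\lst}{\mathit{list}}
\newcommand{\val}{\mathit{val}}
\newcommand{\vis}{\mathtt{c}}

\begin{document}

\title[Counting Unfoldings in Circular Proofs]{Counting Unfoldings in Circular Proofs:\\
A Short Proof that Local Validity Implies the Guard Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recursive session-typed processes can be read as circular proofs in a logic with least and greatest fixed points. Derakhshan and Pfenning introduced a validity condition for such processes that is checked one definition at a time, and showed that it implies the guard condition of Fortier and Santocanale. In this paper, we give a short proof of their theorem in its full generality. We interpret each symbol compared by the validity check as an integer, which counts the unfoldings of one priority that are still to come on one channel. All constraints collected by the check are true of these integers. The guard condition can then be read off a path that runs twice around a cycle.
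\end{abstract}

\maketitle

\section*{Introduction}

Linear logic gives a logical account of message-passing concurrency, in which session types are propositions and communicating processes are sequent proofs~\cite{CP10}. When processes are recursive, their proofs contain cycles, and a further condition is needed to exclude endless internal communication. A convenient place to study such conditions is subsingleton logic~\cite{DYP16}, where a process has at most one channel on each side.

Fortier and Santocanale~\cite{FS13} proved cut elimination for circular proofs that obey a \emph{guard condition}. Roughly, on each cycle either the left formula is traced and its dominant fixed point is a least one, or the right formula is traced and its dominant fixed point is a greatest one. This is a global requirement, since two cycles may each satisfy it while their concatenation does not.

Derakhshan and Pfenning~\cite{DP22} proposed \emph{local validity} as a modular alternative. Their algorithm collects ordering constraints while it traverses a single process definition, and makes one lexicographic comparison at each call. Their main theorem~\cite[Section~11]{DP22} states that a locally valid program satisfies the guard condition. Its proof is syntactic. A coinductive lemma carries the comparisons into an infinitary calculus with constraints, using a substitution property, a monotonicity lemma, and the transitivity of a combined order on process variables and lists. Two dual lemmas, each consisting of three claims proved together by induction on a path, then recover traces from the derivable constraints.

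In this paper, we replace this analysis of what the constraints can derive by a single model of them. Along a finite path, we count the unfoldings of each priority that remain on each channel, with a positive sign if they are received and a negative sign if they are sent. Every constraint holds of these counts (Lemma~\ref{lem:model}), so the local comparisons become a descent of integer vectors (Lemma~\ref{lem:descent}). We apply this to two consecutive copies of a cycle. A side that is not traceable then has the same counts before and after the first copy, so the descent must come from a traceable side (Theorem~\ref{thm:main}). Integer counters already serve as motivation in~\cite{DP22}, where they record the past of a channel. Our contribution is to turn them into a proof by letting them record its future. The argument needs no coinduction, no case analysis over all the rules, and no result from earlier work.

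The paper is organized as follows. Sections~\ref{sec:proc} and~\ref{sec:valid} recall programs and local validity. Section~\ref{sec:count} defines the counts and proves the two lemmas, and Section~\ref{sec:guard} derives the theorem. We close with related work in Section~\ref{sec:concl}.

\section{Session-Typed Processes with Fixed Points}\label{sec:proc}

We work in the setting of~\cite{DP22}. Session types are given by
\[
A ::= \oplus\{\ell:A_\ell\}_{\ell\in L} \mid \&\{\ell:A_\ell\}_{\ell\in L} \mid 1 \mid t,
\]
where $L$ is a finite set of labels. A fixed signature gives each type variable $t$ a definition $t=^i_a A$, with a \emph{priority} $i\in\{1,\dots,n\}$ and a \emph{polarity} $a\in\{\mu,\nu\}$. Smaller numbers are higher priorities. All variables of priority $i$ have the same polarity $\epsilon(i)$.

Priority $i$ is \emph{visible} from $A$, written $i\in\vis(A)$, if a variable of priority $i$ can be reached from $A$ in zero or more moves, each of which passes to a component $A_\ell$ or replaces a variable by its definition.\footnote{In~\cite[Section~8]{DP22} this set is computed by following the routes that expand no variable twice. The result is the same, because a shortest route is of that kind.}

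A judgment has the form $\Gamma\vdash\Delta$, where $\Delta$ is $y^\beta{:}C$ and $\Gamma$ is either $x^\alpha{:}A$ or empty. Here $x$ and $y$ are the left and right \emph{channels}, and $\alpha,\beta\in\mathbb N$ are their \emph{generations}. The rules are in Figure~\ref{fig:rules}. As in~\cite{DP22}, we identify a process with its typing derivation, and so we omit process terms. The fixed point rules are called \emph{unfoldings}. An unfolding is \emph{received} if it is $\mu L$ or $\nu R$, and \emph{sent} if it is $\mu R$ or $\nu L$. Its priority is that of the variable it unfolds.

\begin{figure}[t]
\small
\begin{gather*}
\infer[\msc{Id}]{x^\alpha{:}A\vdash y^\beta{:}A}{}
\qquad
\infer[\msc{Cut}]{\Gamma\vdash\Delta}{\Gamma\vdash w^0{:}A & w^0{:}A\vdash\Delta}
\qquad
\infer[1R]{\cdot\vdash y^\beta{:}1}{}
\qquad
\infer[1L]{x^\alpha{:}1\vdash\Delta}{\cdot\vdash\Delta}
\\[6pt]
\infer[\oplus R]{\Gamma\vdash y^\beta{:}\oplus\{\ell:A_\ell\}_{\ell\in L}}{\Gamma\vdash y^\beta{:}A_k & (k\in L)}
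\qquad
\infer[\oplus L]{x^\alpha{:}\oplus\{\ell:A_\ell\}_{\ell\in L}\vdash\Delta}{x^\alpha{:}A_\ell\vdash\Delta & (\forall\ell\in L)}
\\[6pt]
\infer[\& R]{\Gamma\vdash y^\beta{:}\&\{\ell:A_\ell\}_{\ell\in L}}{\Gamma\vdash y^\beta{:}A_\ell & (\forall\ell\in L)}
\qquad
\infer[\& L]{x^\alpha{:}\&\{\ell:A_\ell\}_{\ell\in L}\vdash\Delta}{x^\alpha{:}A_k\vdash\Delta & (k\in L)}
\\[6pt]
\infer[aR]{\Gamma\vdash y^\beta{:}t}{\Gamma\vdash y^{\beta+1}{:}A & (t=^i_a A)}
\qquad
\infer[aL]{x^\alpha{:}t\vdash\Delta}{x^{\alpha+1}{:}A\vdash\Delta & (t=^i_a A)}
\qquad
\infer[\msc{Call}(Y)]{\Gamma\vdash\Delta}{}
\end{gather*}
\caption{Typing rules, where $a\in\{\mu,\nu\}$. The channel $w$ in $\msc{Cut}$ is fresh. In $\msc{Call}(Y)$ the types must be those of the interface of $Y$.}
\label{fig:rules}
\end{figure}

\begin{definition}
A \emph{program} consists of finitely many process variables $X$, each with an \emph{interface} $\omega\vdash C$, where $\omega$ is a type or empty, and a finite derivation $\mathbb D_X$ of that interface.

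Its \emph{infinite derivations} are obtained from a single leaf $\msc{Call}(X)$ by repeating the following operation forever. Each leaf $\msc{Call}(Y)$ becomes a step $\msc{Def}(Y)$, whose premise is the same judgment, derived by a copy of $\mathbb D_Y$. In the copy, channels are renamed and generations shifted to fit, and cut channels are kept fresh. The conclusion of such a step is a \emph{call to $Y$}.\footnote{The infinite derivations of~\cite[Section~9]{DP22} also carry sets of constraints. No infinitary rule tests them and the guard condition does not mention them, so we leave them out.}
\end{definition}

A \emph{path} is a finite sequence of steps in a derivation, each going from a conclusion to one of its premises. A step \emph{drops} a channel if the channel occurs in the conclusion but not, in any generation, in that premise. This happens only at $\msc{Cut}$ and $1L$. A channel stays on one side until it is dropped, and by freshness it never returns.

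\section{The Local Validity Condition}\label{sec:valid}

We now recall the condition of~\cite[Sections~6--10]{DP22}. It uses a formal symbol $u^\alpha_i$ for each channel $u$, generation $\alpha$, and priority $i$. An empty left side is filled with a dummy channel, the \emph{blank}, which has one generation and is never unfolded. Steps generate constraints on these symbols in two ways.
\begin{itemize}
\item[(C1)] An unfolding of priority $p$ on $u^\alpha$ generates $u^{\alpha+1}_i=u^\alpha_i$ for all $i\neq p$. If it is received, it also generates $u^{\alpha+1}_p<u^\alpha_p$.
\item[(C2)] A step into a premise of $\msc{Cut}$, in which $w^0{:}A$ takes the place of $u^\alpha$, generates $w^0_i=u^\alpha_i$ for all $i\notin\vis(A)$.\footnote{We allow $u$ to be the blank. Withholding these equations could only make fewer programs valid, so the theorem covers that reading too.}
\end{itemize}
For a set $\Omega$ of constraints, $=_\Omega$ and $<_\Omega$ denote the equalities and strict inequalities that follow from $\Omega$ by transitivity and the laws of equality. They induce lexicographic comparisons $<_\Omega$ and $\le_\Omega$ on lists of equal length.

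\begin{definition}
Let $J$ be a judgment with channels $x^\alpha$ on the left and $y^\beta$ on the right. Then $\lst(J)$ is the concatenation, for $i=1,\dots,n$, of the pairs
\[
(x^\alpha_i,y^\beta_i)\ \text{ if }\epsilon(i)=\mu,
\qquad
(y^\beta_i,x^\alpha_i)\ \text{ if }\epsilon(i)=\nu.
\]
The prefix $\lst(J,j)$ consists of the first $2j-1$ entries if $1\le j\le n$, and is empty if $j=0$.
\end{definition}

To handle mutual recursion, each process variable is given a \emph{level} $\lambda(X)\in\{0,\dots,n\}$, and the variables within each level are preordered by $\subseteq$. We write $Y\cong X$ if $Y\subseteq X\subseteq Y$, and $Y\subset X$ if $Y\subseteq X$ but $Y\not\cong X$. Both relations imply $\lambda(Y)=\lambda(X)$.

\begin{definition}\label{def:valid}
A program is \emph{locally valid} if every branch of every $\mathbb D_X$ that ends in a leaf $\msc{Call}(Y)$ passes one of the following tests. Here $J$ is the root, $K$ is the leaf, and $\Omega$ is the set of constraints generated along the branch.
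\begin{itemize}
\item[(V1)] $Y\subset X$ and $\lst(K,\lambda(X))\le_\Omega\lst(J,\lambda(X))$.
\item[(V2)] $Y\cong X$ and $\lst(K)<_\Omega\lst(J)$.
\item[(V3)] $\lst(K,m)<_\Omega\lst(J,m)$, where $m=\min(\lambda(X),\lambda(Y))$.
\end{itemize}
\end{definition}

These tests are the three clauses of the combined order $(\subset,<)$ in~\cite[Section~7]{DP22}.

\begin{example}\label{ex:numbits}
The process $\mathtt{NumBits}$ of~\cite[Section~8]{DP22} has the interface $\mathsf{bin}\vdash\mathsf{bin}$, in a signature with $\epsilon(1)=\nu$, $\epsilon(2)=\mu$, and $\vis(\mathsf{bin})=\{2\}$. One branch starts at $x^0{:}\mathsf{bin}\vdash y^0{:}\mathsf{bin}$, applies $\mu L$ and $\oplus L$, and enters the left premise $x^1{:}\mathsf{bin}\vdash w^0{:}\mathsf{bin}$ of a cut, where the process calls itself. The constraints are $x^1_1=x^0_1$, $x^1_2<x^0_2$, and $w^0_1=y^0_1$. The branch passes (V2), because
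\[
(w^0_1,\,x^1_1,\,x^1_2,\,w^0_2)<_\Omega(y^0_1,\,x^0_1,\,x^0_2,\,y^0_2).
\]
\end{example}

\section{Counting Unfoldings along a Path}\label{sec:count}

In Example~\ref{ex:numbits}, the equation $w^0_1=y^0_1$ relates two different channels. What they have in common is that neither will see another unfolding of priority $1$: the channel $y$ because it has been dropped, and $w$ because of its type. This suggests what the symbols should mean.

\begin{definition}
Fix a path $\mathbb P$ in an infinite derivation. Among the steps of $\mathbb P$, consider the unfoldings of priority $i$ applied to $u$ at generation $\alpha$ or later. The \emph{value} of $u^\alpha_i$ is the number of these that are received minus the number that are sent. In particular, the symbols of the blank have value $0$. For a judgment $J$ on $\mathbb P$, let $\val(J)\in\mathbb Z^{2n}$ be the vector of values of $\lst(J)$.
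\end{definition}

\begin{lemma}\label{lem:model}
The values satisfy every constraint generated by a step of $\mathbb P$.
\end{lemma}

\begin{proof}
In (C1), passing from $u^\alpha$ to $u^{\alpha+1}$ removes one unfolding of priority $p$ from the count. This leaves the values at other priorities unchanged, and lowers the value at $p$ by one if the unfolding is received.

In (C2), both sides have value $0$. The channel $u$ is blank or is dropped by this step, so no unfolding of it remains. Every type that $w$ has on $\mathbb P$ is reached from $A$ by passing to components and definitions, so $w$ is never unfolded at a priority $i\notin\vis(A)$.
\end{proof}

Next we account for the process variables. The \emph{rank} $h(X)$ is the number of variables $Z$ with $Z\subset X$. Thus $Y\subset X$ implies $h(Y)<h(X)$, and $Y\cong X$ implies $h(Y)=h(X)$.

\begin{definition}
Let $J$ be a call to $X$ on $\mathbb P$. Its \emph{measure} $M(J)\in\mathbb Z^{2n+1}$ is $\val(J)$ with $h(X)$ inserted immediately after the values of the prefix $\lst(J,\lambda(X))$.
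\end{definition}

Integer vectors are always compared lexicographically.

\begin{lemma}\label{lem:descent}
If the program is locally valid, the measure strictly decreases from each call on $\mathbb P$ to the next.
\end{lemma}

\begin{proof}
Let $J$ be a call to $X$ and let the next call $K$ be to $Y$. After the step $\msc{Def}(X)$, the path from $J$ to $K$ is a renamed branch of $\mathbb D_X$, so it passes one of the three tests. By Lemma~\ref{lem:model}, the comparison made in that test is true of the values.

In case (V1), the ranks are inserted at the same position. The prefix before that position does not increase, and the rank decreases. In case (V2), we have $\val(K)<\val(J)$, and the same rank is inserted into both vectors at the same position. In case (V3), the vectors strictly decrease on a prefix that precedes both insertions. In each case $M(K)<M(J)$.
\end{proof}

\section{From Local Validity to the Guard Condition}\label{sec:guard}

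We state the condition of Fortier and Santocanale in the form used in~\cite[Section~11]{DP22}.

\begin{definition}
A path is \emph{traceable} on a side if its first and last judgments have the same non-blank channel on that side, up to generation. It is a \emph{left $\mu$-trace} if it is traceable on the left, contains a left unfolding, and the highest priority $i$ among its left unfoldings has $\epsilon(i)=\mu$. A \emph{right $\nu$-trace} is defined in the same way, with right for left and $\nu$ for $\mu$.

A \emph{cycle} is a nonempty path in an infinite derivation from a call to some $X$ to another call to $X$. It may pass through any number of calls, including calls to $X$. A program satisfies the \emph{FS guard condition} if each cycle is a left $\mu$-trace or a right $\nu$-trace.
\end{definition}

\begin{theorem}[Derakhshan and Pfenning]\label{thm:main}
Every locally valid program satisfies the FS guard condition.
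\end{theorem}

\begin{proof}
Let $\mathbb C$ be a cycle from $J$ to $K$, both calls to $X$. The derivations above $J$ and $K$ agree up to renaming and shifting generations, so a copy $\mathbb C'$ of $\mathbb C$ starts at $K$. Compute values on the path $\mathbb P$ consisting of $\mathbb C$ followed by $\mathbb C'$. By Lemma~\ref{lem:descent}, $M(K)<M(J)$. Both measures contain $h(X)$ at the same position. Hence
\[
d=\val(J)-\val(K)
\]
is nonzero, and its first nonzero entry is positive. The vector $d$ has one entry for each side and priority, and we compute these side by side.
\begin{itemize}
\item[(a)] \emph{$\mathbb C$ is traceable on the side.} Then $J$ and $K$ carry generations of one channel there. The entry for priority $i$ is therefore the number of unfoldings of priority $i$ received on that side in $\mathbb C$, minus the number sent. The side and $\epsilon(i)$ determine the direction, so at most one of these two numbers is nonzero.
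\item[(b)] \emph{$\mathbb C$ is not traceable on the side.} If the side is blank in $J$, it is blank in $K$, since both have the interface of $X$. Otherwise $\mathbb C$ drops the channel of $J$ on that side. Then $\mathbb C'$ drops the channel of $K$ at the corresponding step, after the same unfoldings. In both cases all entries of $d$ for that side are $0$.
\end{itemize}
By (b), the first nonzero entry of $d$ belongs to a traceable side. Let $i$ be its priority. The entry is positive, so by (a) an unfolding of priority $i$ is received on that side in $\mathbb C$. The entries for priorities $j<i$ come earlier and vanish, so by (a) that side has no unfolding of higher priority in $\mathbb C$. A received unfolding is $\mu L$ on the left and $\nu R$ on the right. Thus $\mathbb C$ is a left $\mu$-trace or a right $\nu$-trace.
\end{proof}

\begin{example}
For the cycle of Example~\ref{ex:numbits} we get $\val(J)=(0,0,2,0)$ and $\val(K)=(0,0,1,0)$. The right side is not traceable and contributes nothing to $d=(0,0,1,0)$. The positive entry identifies a left $\mu$-trace of priority $2$.
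\end{example}

\begin{remark}
The vector $d$ also shows that the converse fails. Take $s=^1_\mu\oplus\{k:s\}$ and $t=^2_\mu\oplus\{k:t\}$, and let $X$ have the interface $t\vdash s$. Let $\mathbb D_X$ apply $\mu L$, $\oplus L$, $\mu R$, and $\oplus R$, and then call $X$. Every cycle is a left $\mu$-trace. One turn of the loop gives $d=(0,-1,1,0)$, however, so over this signature no choice of level makes the program locally valid.
\end{remark}

\begin{remark}
The form of the guard condition for infinite branches follows as usual. The derivations $\mathbb D_X$ have finitely many steps, so an infinite branch has a tail that uses only those it uses infinitely often. Choose a cycle in this tail that uses all of them. By Theorem~\ref{thm:main} the cycle is, say, a left $\mu$-trace. Then the tail keeps its left channel forever, and the highest priority it unfolds infinitely often on the left has polarity $\mu$.
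\end{remark}

\section{Concluding Remarks}\label{sec:concl}

\noindent{\bf Related work.}
The closest work is that of Derakhshan and Pfenning~\cite{DP22}, to whom the validity condition and the theorem are due. We know of no earlier proof other than theirs. Two of our ingredients come from their motivating examples~\cite[Sections~5--8]{DP22}. There they keep a counter for each entry of the list, which falls on receiving and rises on sending, and they write the process variable into the list at the position where we insert its rank. Those counters record past messages and use $\infty$ for entries of a fresh channel, and they are not used in the formal proof. Later work by the same authors~\cite{DP20} uses generations and constraints in a first-order linear metalogic to prove strong progress for asynchronous communication.

Certifying a parity condition by a decreasing tuple indexed by priorities is a standard method. It underlies the signatures of Streett and Emerson~\cite{SE89} and the progress measures of Jurdzi\'nski~\cite{Jur00}, and our measure is of the same kind. Sprenger and Dam~\cite{SD03} interpret the ordering constraints of circular proofs by ordinal approximations of fixed points. Natural-number counts, taken with a sign, are enough here because only finite paths are involved. Nollet et al.~\cite{NST18} give a different local criterion, for the circular proofs of multiplicative additive linear logic studied by Baelde et al.~\cite{BDS16}. Hyvernat~\cite{Hyv25} characterizes totality of programs with nested inductive and coinductive types by parity games.

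\medskip\noindent{\bf Our contribution.}
We have shown that the constraints of the local validity check have an integer model on every finite path, and that the guard condition follows from this model on a doubled cycle. The typing rules enter only through the two cases of Lemma~\ref{lem:model}. Visibility is needed only to justify an equation $0=0$, and transitivity only for the usual order on integer vectors.

\medskip\noindent{\bf Future work.}
Strong progress is obtained in~\cite[Section~12]{DP22} by combining Theorem~\ref{thm:main} with the termination result of Fortier and Santocanale, and we have not altered that step. It would be interesting to know whether counting unfoldings along a computation gives a direct proof of it. Another question is how to count when a process may use several channels, so that traces can split.

\end{document}
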